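\documentclass{amsproc}

\usepackage{amsmath}
\usepackage{amssymb}

\numberwithin{equation}{section}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{corollary}[proposition]{Corollary}
\newtheorem{definition}[proposition]{Definition}
\newtheorem{remark}[proposition]{Remark}

\renewcommand{\labelenumi}{(\roman{enumi})}

\def\Aut{\mathop{\rm Aut}\nolimits}
\def\re{\mathop{\rm Re}\nolimits}
\def\id{\mathrm{id}}
\def\C{{\mathbb{C}}}
\def\R{{\mathbb{R}}}
\def\A{{\mathfrak{A}}}
\def\Sl{{\mathcal{S}}}
\def\U{{\mathcal{U}}}

\begin{document}

\title{Some non-separable complex manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that a connected complex manifold of dimension $n\geq 2$ need not have a countable dense subset, which settles a question left open by the 1953 work of Calabi and Rosenlicht, and we determine the cardinals that occur as densities. Moreover, we construct in $ZFC$ a complex analogue of the long ray: a non-separable, collectionwise normal union of an $\omega_1$-chain of copies of $\C^n$ on which every continuous real function is eventually constant. Under $CH$ such a manifold can be made sequentially compact.
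\end{abstract}

\maketitle

\section{Introduction}

In 1925 Rad\'o \cite{R} proved that every connected Riemann surface has a countable base. The complex structure is essential here. Pr\"ufer's surface, published in the same paper, contains continuum many disjoint open sets, and the long ray is a normal manifold without a countable dense subset. Rad\'o's theorem extends to conformal manifolds of higher dimension (see Kapovich \cite{K}), but Bochner conjectured that it fails for complex manifolds of dimension $n\geq 2$. This was confirmed in 1953 by Calabi and Rosenlicht \cite{CR}. Their manifolds are glued from uncountably many charts along dense open sets, and so they are still separable. Thus \cite{CR} left open whether a weak form of Rad\'o's theorem survives: must a connected complex manifold have a countable dense subset? We know of no answer in the literature. Nor do we know of a $ZFC$ example of a normal complex manifold which is not metrizable. The basic example of \cite{CR} is not normal, since it is separable and has a closed discrete subset of size $2^{\aleph_0}$.

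In section 2 we settle both questions by one example. For every $n\geq 2$ we construct in $ZFC$ a non-separable, collectionwise normal complex manifold which is the union of an $\omega_1$-chain of open copies of $\C^n$. Like the long ray, it contains a closed copy of $\omega_1$, and any two of its closed non-Lindel\"of subsets meet. Under $CH$ it can also be made sequentially compact, while under Martin's axiom and $\neg CH$ no such union is sequentially compact. In section 3 an elementary construction, independent of section 2, shows that the densities of connected complex $n$-manifolds are exactly the infinite cardinals up to $2^{\aleph_0}$.

Countable increasing unions of copies of $\C^n$ were studied by Wold \cite{W}, who showed that such a union is $\C^n$ if the inclusions are Runge but not in general, and by Boc Thaler and Forstneri\v{c} \cite{BF}. As in these papers, our analytic tools are Anders\'en--Lempert theory \cite{AL}, \cite{FR} and Fatou--Bieberbach maps, which we obtain by a variant of the push-out method \cite{DE}. Manifolds were built from $\omega_1$-chains of Euclidean spaces by Rudin and Zenor \cite{RZ}, and our use of $CH$ follows Ostaszewski \cite{O}. At limit ordinals we work along a ladder system, as one does for $\aleph_1$-free groups (see \cite{EM}). Two further features give normality in $ZFC$. Compact pieces of the parts added just below a limit ordinal converge to a single point, and all transition maps from earlier to later charts obey one growth bound.

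Manifolds are Hausdorff, and no countability axiom is assumed. Throughout, $n\geq 2$ is fixed, $B_r$ is the closed ball of radius $r$ about $0\in\C^n$, and $\Aut$ is the group of holomorphic automorphisms of $\C^n$. Composition of maps is written as juxtaposition. Background may be found in \cite{F} for complex analysis and in \cite{G}, \cite{N} for non-metrizable manifolds.

\section{The construction}

We first produce one Fatou--Bieberbach domain whose complement can be collapsed to a point, and then iterate it $\omega_1$ times. The following standard consequence of the Cauchy estimates and Rouch\'e's theorem will be used repeatedly.

\medskip
\noindent (R) {\it Let $f$ be an injective holomorphic map from a complex $n$-manifold into $\C^n$, and let $K$, $L$ be compact sets with $K$ in the interior of $L$. Every holomorphic map $g$ sufficiently close to $f$ on $L$ is injective on $K$ and satisfies $f(K)\subseteq g(L)$.}
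\medskip

\begin{definition}
A {\rm height function} is the real part of the first component of an element of $\Aut$. A pair $(K,T)$ of compact subsets of $\C^n$ is {\rm split} if $\max_K u<\min_T u$ for some height function $u$.
\end{definition}

Height functions are open maps, and if $u$ is one, so is $au+b$ for real $a\neq 0$ and $b$. Compact sets with disjoint convex hulls form a split pair. A split pair remains split if we pass to compact subsets, to small compact neighbourhoods, or to the images under an automorphism. Our first lemma is a variant of a theorem of Forstneri\v{c} and Rosay.

\begin{lemma}
\label{patch}
Let $\varphi,\psi\in\Aut$, and suppose that $(K,T)$ and $(\varphi(K),\psi(T))$ are split. Then there are automorphisms which are arbitrarily close to $\varphi$ on $K$ and to $\psi$ on $T$.
\end{lemma}

\begin{proof}
We use \cite[Theorem 2.3]{FR} (see also \cite[Section 4.12]{F}). It says that automorphisms prescribed on finitely many disjoint compact star-shaped sets can be approximated there by a single automorphism, provided that the images are disjoint and that the union of the sets and the union of the images are polynomially convex. Recall also that two polynomially convex compact sets with disjoint convex hulls have a polynomially convex union.

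After changing coordinates in the source and in the target, we may assume that $\re z_1$ is negative on $K\cup\varphi(K)$ and positive on $T\cup\psi(T)$. Let $K'$, $T'$ be the convex hulls of $K$, $T$, and let $e_2=(0,1,0,\dots,0)$. Take $M$ so large that $\varphi(K')$ and $\psi(T')+Me_2$ have disjoint convex hulls. The quoted theorem gives $\chi_i\in\Aut$ converging uniformly to $\varphi$ on $K$ and to $\psi+Me_2$ on $T$. By Runge's theorem there is a polynomial $q$ such that $q(z_1)$ is as close as we wish to $0$ on $\varphi(K)$ and to $M$ on $\psi(T)$. Put $\sigma(z)=z-q(z_1)e_2$. Then $\sigma\chi_i$ is as required for large $i$.
\end{proof}

\begin{lemma}
\label{FB}
There is an injective holomorphic map $F:\C^n\to\C^n$ such that $\Omega=F(\C^n)$ and $\Lambda=\C^n\setminus\Omega$ have the following properties:
\begin{enumerate}
\item $B_1\subseteq\Lambda$;
\item $(K,T)$ is split for all compact $K\subseteq\Omega$ and $T\subseteq\Lambda$;
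\item $F^{-1}$ is a locally uniform limit of automorphisms on $\Omega$.
\end{enumerate}
\end{lemma}

\begin{proof}
We construct $F_k\in\Aut$, increasing compact sets $L_k$ and numbers $\varepsilon_k>0$ such that $(F_k(L_k),B_1)$ is split. Let $F_0=\id$ and $\varepsilon_0=1$, and let $L_0$ consist of one point outside $B_1$.

Let $k\geq 1$. Choose $r>1$ such that $(F_{k-1}(L_{k-1}),B_r)$ is split, and $v\in\C^n$ such that $B_r+v$ misses the convex hull of $F_{k-1}(L_{k-1}\cup B_k)$. Put $T=F_{k-1}^{-1}(B_r+v)$, so that $(L_{k-1}\cup B_k,T)$ is split. By Lemma \ref{patch} and (R) there is $F_k\in\Aut$ with $|F_k-F_{k-1}|<\varepsilon_{k-1}/2$ on $L_{k-1}$ which is so close to $F_{k-1}-v$ on $T$ that $B_1\subseteq F_k(T)$. Hence there is a height function $u_k$ with $u_k<0$ on $F_k(L_{k-1}\cup B_k)$ and $u_k>1$ on $B_1$. Let
\[ L_k=F_k^{-1}(B_\rho\cap\{u_k\leq 1\}), \]
where $\rho$ is so large that the interior of $L_k$ contains $L_{k-1}\cup B_k$ and $F_k^{-1}(B_k\cap\{u_k\leq 0\})$. Then $(F_k(L_k),B_1)$ is split. By (R) we can choose $\varepsilon_k\leq\varepsilon_{k-1}/2$ such that every entire map $g$ with $|g-F_k|\leq\varepsilon_k$ on $L_k$ is injective on $B_k$ and satisfies
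\[ g(B_k)\subseteq\{u_k<0\},\qquad B_k\cap\{u_k\leq 0\}\subseteq g(L_k). \]

The $F_k$ converge locally uniformly to an entire map $F$ with $|F-F_k|\leq\varepsilon_k$ on $L_k$. Thus $F$ is injective, and $u_k$ is negative on $F(B_k)$ and positive on $B_1\cup(\Lambda\cap B_k)$. This proves (i) and (ii). Finally, (R) applied to small balls shows that $F_k^{-1}\to F^{-1}$ locally uniformly on $\Omega$.
\end{proof}

From now on $F$, $\Omega$ and $\Lambda$ are fixed. Let $\Aut_0$ be the group of automorphisms fixing $0$. Fix a countable subgroup $\A$ of $\Aut_0$ which is dense for locally uniform convergence.

\begin{lemma}
\label{collapse}
For every $A\in\Aut$ there is a sequence $\langle T^A_i:i<\omega\rangle$ in $\A$ such that
\begin{enumerate}
\item $T^A_iFA\to\id$ uniformly on compact subsets of $\Omega$;
\item $T^A_iFA\to 0$ and $T^A_i\to 0$ uniformly on compact subsets of $\Lambda$.
\end{enumerate}
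\end{lemma}

\begin{proof}
Let $K\subseteq\Omega$ and $T\subseteq\Lambda$ be non-empty compact sets with $0\in T$, and let $\varepsilon>0$. Take a height function $u$ witnessing that $(K,T)$ is split. As $u$ is open, there is $p$ with $|p|<\varepsilon$ and $\max_Ku<u(p)<u(0)$. Apply Lemma \ref{patch} to the identity on $K$ and to $z\mapsto p+tz$ on $T$, with $t>0$ small. We get $\chi\in\Aut$ such that
\begin{equation}
\label{chi}
|\chi-\id|<\varepsilon \text{ on } K,\qquad |\chi|<\varepsilon\text{ on } T,\qquad u\chi<u(0)\text{ on } K\cup T.
\end{equation}
The set $K'=FA(K\cup T)$ is a compact subset of $\Omega$. By Lemma \ref{FB} (iii) there is $\chi'\in\Aut$ such that (\ref{chi}) holds with $\chi'FA$ in place of $\chi$. Now $(K',T)$ is split by Lemma \ref{FB} (ii), and $u$ shows that $(\chi'(K'),tT)$ is split for small $t>0$. A second application of Lemma \ref{patch} gives $S\in\Aut$ with $|SFA-\id|<\varepsilon$ on $K$, and with $|SFA|<\varepsilon$ and $|S|<\varepsilon$ on $T$. Since $|S(0)|<\varepsilon$, any element of $\A$ sufficiently close to $S-S(0)$ satisfies these three inequalities with $2\varepsilon$. It remains to exhaust $\Omega$ and $\Lambda$ by compact sets and to let $\varepsilon$ tend to $0$.
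\end{proof}

Next we fix the growth bound. Each of the countably many families
\begin{equation}
\label{families}
\{F\},\qquad \{A\},\qquad \{T^A_iFAF:i<\omega\}\qquad (A\in\A)
\end{equation}
is locally bounded on $\C^n$, the last one because $T_i^AFAF\to F$. Hence there is an increasing function $\Phi$ on $[0,\infty)$ with $\Phi(t)\geq t^2+1$ such that each family is bounded by $C+\Phi(|z|)$ for some constant $C$. Writing $\Phi^l$ for the $l$-th iterate of $\Phi$, put
\[ h_j(t)=\Phi^{\max(\lfloor t\rfloor-2j,\,0)}(t+1)\qquad (j<\omega,\ t\geq 0). \]
Then $h_j$ is increasing, $h_j(t)\geq t+1$, and $h_j(t)=\Phi(\Phi(h_{j+1}(t)))$ for $t\geq 2j+2$. Therefore, for every constant $C>0$,
\begin{equation}
\label{growth}
h_{j+1}=o(h_j)\quad\text{and}\quad \Phi(Ch_{j+1})=O(h_j)\quad\text{as } t\to\infty.
\end{equation}

A {\it copy of $\C^n$} is a complex manifold biholomorphic to $\C^n$, and a {\it chart} of it is a biholomorphism onto $\C^n$. Let $\alpha<\omega_1$, and let $\langle X_\beta:\beta\leq\alpha\rangle$ be a chain of copies of $\C^n$, each open in the later ones, with charts $\varphi_\beta$. We denote by $\Sl_\alpha$ the space of holomorphic maps $\psi:X_\alpha\to\C^n$ such that
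\[ \|\psi\|_{\beta,j}=\sup_{x\in X_\beta}\frac{|\psi(x)|}{h_j(|\varphi_\beta(x)|)}<\infty\qquad\text{for all }\beta\leq\alpha,\ j<\omega. \]
These countably many norms make $\Sl_\alpha$ a Fr\'echet space. Convergence in $\Sl_\alpha$ implies locally uniform convergence on $X_\alpha$, and the restriction maps $\Sl_\alpha\to\Sl_\beta$ are continuous. When a map with a larger domain is regarded as an element of $\Sl_\beta$, we mean its restriction to $X_\beta$.

\begin{lemma}
\label{slow}
\begin{enumerate}
\item If $G\in\A\cup\{F\}$, then $\psi\mapsto G\psi$ maps $\Sl_\alpha$ continuously into itself.
\item If $A\in\A$ and $\psi\in\Sl_\alpha$, then $T^A_iFAF\psi\to F\psi$ in $\Sl_\alpha$.
\end{enumerate}
\end{lemma}

\begin{proof}
By the second part of (\ref{growth}), the maps $G\psi$ form a bounded subset of $\Sl_\alpha$ when $\psi$ ranges over a bounded set and $G$ ranges over one of the families (\ref{families}). So it suffices to show that a bounded sequence in $\Sl_\alpha$ which converges locally uniformly converges in $\Sl_\alpha$. Fix $\beta$ and $j$. On the compact set $\varphi_\beta^{-1}(B_t)$ the convergence is uniform. The contribution of the rest of $X_\beta$ to $\|\cdot\|_{\beta,j}$ is uniformly small for large $t$, because the norms $\|\cdot\|_{\beta,j+1}$ are bounded and $h_{j+1}=o(h_j)$.
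\end{proof}

For a chain as above we write
\[ c_\alpha=\varphi_\alpha^{-1}(0),\qquad N_\alpha=X_\alpha\setminus\bigcup_{\beta<\alpha}X_\beta,\qquad N^m_\alpha=N_\alpha\cap\varphi_\alpha^{-1}(B_m). \]
The sets $N_\alpha^m$ $(m<\omega)$ are compact and increase to $N_\alpha$. A {\it ladder} on a countable limit ordinal $\delta$ is a strictly increasing sequence $\langle\eta_k:k<\omega\rangle$ with supremum $\delta$.

\begin{proposition}
\label{chain}
There is a chain $\langle X_\alpha:\alpha<\omega_1\rangle$ of copies of $\C^n$, each open in the later ones, with charts $\varphi_\alpha$ such that
\begin{enumerate}
\item $c_\alpha\in N_\alpha$, and $N_{\alpha+1}$ has non-empty interior;
\item if $\delta$ is a limit ordinal and $m<\omega$, then every neighbourhood of $c_\delta$ contains $N^m_\gamma$ for all sufficiently large $\gamma<\delta$;
\item if $\beta<\alpha$, then $|\varphi_\alpha|\leq C\,h_0(|\varphi_\beta|)$ on $X_\beta$ for some constant $C=C(\alpha,\beta)$.
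\end{enumerate}
\end{proposition}

\begin{proof}
Given an injective holomorphic map from a complex $n$-manifold $Y$ into $\C^n$, we can enlarge $Y$ to a copy of $\C^n$ with a chart extending this map. Let $X_0=\C^n$ and $\varphi_0=\id$. As soon as $X_\alpha$ is defined, we define $X_{\alpha+1}$ in this way by
\begin{equation}
\label{succ}
\varphi_{\alpha+1}=F\varphi_\alpha\quad\text{on } X_\alpha.
\end{equation}
Then $\varphi_{\alpha+1}(X_\alpha)=\Omega$ and $\varphi_{\alpha+1}(N^m_{\alpha+1})=\Lambda\cap B_m$, so (i) holds at successors. Put
\[ E^m(\beta,\alpha]=\bigcup_{\beta<\gamma\leq\alpha}N^m_\gamma. \]
Along with the construction we prove by induction on $\alpha$ that $\varphi_\alpha\in\Sl_\alpha$, which gives (iii), that all the sets $E^m(\beta,\alpha]$ are compact, and that the following holds for all $\beta<\alpha$.

\medskip
\noindent $P(\beta,\alpha)$: {\it For every $m\geq 1$ and every open neighbourhood $\U$ of $\varphi_{\beta+1}$ in $\Sl_\beta$ there is $S\in\A$ such that $S\varphi_{\alpha+1}\in\U$ and $|S\varphi_{\alpha+1}|<1/m$ on $E^m(\beta,\alpha+1]$.}
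\medskip

Since the sets $E^m$ increase with $m$, the bound $1/m$ may be replaced by any positive number. Note also that $\|\varphi_\alpha\|_{\alpha,j}\leq 1$ for all $j$, so the claim $\varphi_\alpha\in\Sl_\alpha$ only concerns the restrictions of $\varphi_\alpha$ to the earlier $X_\beta$. There is nothing more to prove for $\alpha=0$.

\medskip
{\it Successor case.} Let $\alpha=\gamma+1$. Then $\varphi_\alpha\in\Sl_\alpha$ by Lemma \ref{slow} (i), and compactness of $E^m(\beta,\alpha]$ is clear. On $X_\gamma$ we have $T_i^{\id}\varphi_{\gamma+2}=T_i^{\id}FF\varphi_\gamma$, and this converges to $\varphi_{\gamma+1}$ in $\Sl_\gamma$ by Lemma \ref{slow} (ii). By Lemma \ref{collapse} (ii), $T_i^{\id}\varphi_{\gamma+2}\to 0$ uniformly on $N^m_{\gamma+1}\cup N^m_{\gamma+2}$. This proves $P(\gamma,\alpha)$.

Now let $\beta<\gamma$, and let $m$ and $\U$ be given. Choose $S$ by $P(\beta,\gamma)$. By $P(\gamma,\alpha)$, Lemma \ref{slow} (i) and $S(0)=0$, there is $S'\in\A$ such that $SS'\varphi_{\alpha+1}$ is as close as we wish to $S\varphi_{\gamma+1}$ in $\Sl_\gamma$ and has modulus less than $1/m$ on $E^m(\gamma,\alpha+1]$. If the approximation is good enough, then $SS'\varphi_{\alpha+1}$ lies in $\U$ and also has modulus less than $1/m$ on the compact set $E^m(\beta,\gamma]\subseteq X_\gamma$. Thus $P(\beta,\alpha)$ holds.

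\medskip
{\it Limit case.} Let $\alpha=\delta$ be a limit ordinal with ladder $\langle\eta_k:k<\omega\rangle$, and let $Y=\bigcup_{\beta<\delta}X_\beta$. Put
\[ K_k=\bigcup_{j\leq k}\varphi_{\eta_j}^{-1}(B_k),\qquad C_k=E^k(\eta_k,\eta_{k+1}]. \]
These are compact subsets of $X_{\eta_k}$ and $X_{\eta_{k+1}}$ respectively, and the $K_k$ increase to $Y$. Let $d_k$ be a complete metric inducing the topology of $\Sl_{\eta_k}$. Call $(\beta,m,\U)$ a {\it task} if $\beta<\delta$, $m\geq 1$ and $\U$ belongs to a fixed countable base of open neighbourhoods of $\varphi_{\beta+1}$ in $\Sl_\beta$. Assign the countably many tasks to distinct numbers $k$, in such a way that $k\geq m$ and $\eta_k>\beta$.

We shall define maps $f_k=A_k\varphi_{\eta_k+1}$ with $A_k\in\A$, open neighbourhoods $W_k$ of $0$, and numbers $\varepsilon_k>0$, such that $f_k(C_{k-1})\subseteq W_{k-1}$. We start with $A_0=\id$, $C_{-1}=\emptyset$ and $W_{-1}=\C^n$. Suppose that $f_k$ is given, and write $\eta=\eta_k$.

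If no task is assigned to $k$, put $W=\C^n$. If $(\beta,m,\U)$ is assigned to $k$, choose $S$ for $m$ and $\U$ by $P(\beta,\eta)$. By (\ref{succ}) and Lemma \ref{slow}, the maps $ST_i^{A_k}Ff_k$ converge to $S\varphi_{\eta+1}$ in $\Sl_\eta$. Hence $R=ST_i^{A_k}\in\A$ satisfies, for large $i$,
\begin{equation}
\label{task1}
RFf_k\in\U\quad\text{and}\quad |RFf_k|<1/m\ \text{ on } E^m(\beta,\eta].
\end{equation}
By Lemma \ref{collapse} (ii) we may fix $i$ so large that also
\begin{equation}
\label{task2}
|R|<1/m\ \text{ on }\Lambda\cap B_m
\end{equation}
and that the open set $W=\{|RF|<1/m\}$ contains $A_k(\Lambda)\cap B_m$. In particular $0\in W$. Since $f_k(X_\eta)=A_k(\Omega)$, we get
\begin{equation}
\label{task3}
B_m\setminus W\subseteq f_k(X_\eta).
\end{equation}

In either case put $W_k=W_{k-1}\cap W\cap\{|z|<1/(k+1)\}$. Using (R) and Lemma \ref{slow} (i), choose $\varepsilon_k$ so small that every $g\in\Sl_\eta$ with $d_k(g,f_k)\leq\varepsilon_k$ has the following properties:
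\begin{itemize}
\item[(a)] $g$ is injective on $K_k$, and $0\notin g(K_k)$;
\item[(b)] $g(C_{k-1})\subseteq W_{k-1}$;
\item[(c)] if a task is assigned to $k$, then (\ref{task1}) and (\ref{task3}) hold with $g$ in place of $f_k$.
\end{itemize}
For (a), note that the only zero of $f_k$ is $c_{\eta+1}\notin X_\eta$. Finally, by $P(\eta_k,\eta_{k+1})$, Lemma \ref{slow} (i) and $A_k(0)=0$, there is $S'\in\A$ such that $f_{k+1}=A_kS'\varphi_{\eta_{k+1}+1}$ satisfies
\[ f_{k+1}(C_k)\subseteq W_k\quad\text{and}\quad d_j(f_{k+1},f_k)<2^{-k-1}\varepsilon_j\ \text{ for all } j\leq k. \]
This completes the recursion on $k$.

The $f_k$ converge in every $\Sl_{\eta_j}$. Their limit is a holomorphic map $f:Y\to\C^n$ with $d_k(f,f_k)\leq\varepsilon_k$, so $f$ satisfies (a), (b) and (c) for all $k$. By (a) it is injective and omits $0$. Enlarge $Y$ to a copy $X_\delta$ of $\C^n$ with a chart $\varphi_\delta$ extending $f$. Then $\varphi_\delta\in\Sl_\delta$ and $c_\delta\in N_\delta$. If $k\geq m$ and $\eta_k<\gamma\leq\eta_{k+1}$, then $N_\gamma^m\subseteq C_k$ and $\varphi_\delta(C_k)\subseteq W_k$, which proves (ii). It follows that $E^m(\beta,\delta]$ is compact, being the union of $N_\delta^m$ and a sequence of compact sets converging to $c_\delta\in N_\delta^m$.

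It remains to check $P(\beta,\delta)$. Let the task $(\beta,m,\U)$ be assigned to $k$, and let $R$ and $W$ be the objects chosen for it. On $X_\delta$ we have $R\varphi_{\delta+1}=RF\varphi_\delta$. By (c) this map lies in $\U$ and has modulus less than $1/m$ on $E^m(\beta,\eta_k]$. The same bound holds on $E^m(\eta_j,\eta_{j+1}]\subseteq C_j$ for $j\geq k$, because $f(C_j)\subseteq W_j\subseteq W$. It holds on $N_\delta^m$, because $\varphi_\delta(N^m_\delta)=B_m\setminus f(Y)\subseteq W$ by (c). It holds on $N^m_{\delta+1}$ by (\ref{task2}). These sets cover $E^m(\beta,\delta+1]$, so $R$ is as required.
\end{proof}

\begin{theorem}
\label{main}
For every $n\geq 2$ there is a connected complex manifold $X$ of dimension $n$ with the following properties:
\begin{enumerate}
\item $X$ is the union of an increasing $\omega_1$-chain of open copies of $\C^n$;
\item $X$ is not separable;
\item $X$ contains a closed copy of $\omega_1$, every uncountable subset of $X$ has an accumulation point, and any two closed non-Lindel\"of subsets of $X$ meet;
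\item every continuous function $X\to\R$ is constant outside some member of the chain;
\item $X$ is collectionwise normal.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $X$ be the union of the chain from Proposition \ref{chain}, with every $X_\alpha$ open in $X$. Any two points lie in a common $X_\alpha$, so $X$ is a connected Hausdorff complex manifold. Call a subset of $X$ {\it bounded} if it lies in some $X_\alpha$. The bounded sets are exactly the Lindel\"of ones. A countable set lies in some $X_\alpha$ and therefore misses the non-empty interior of $N_{\alpha+1}$. This gives (i) and (ii).

The map $\alpha\mapsto c_\alpha$ is injective and continuous by Proposition \ref{chain} (i) and (ii). It sends closed subsets of $\omega_1$ to countably compact sets, and these are closed in the first countable Hausdorff space $X$. Hence it is a closed embedding.

Let $D\subseteq X$ be unbounded. Then $D$ meets uncountably many $N_\gamma$, so for some $m$ the set $\Gamma=\{\gamma:D\cap N_\gamma^m\neq\emptyset\}$ is uncountable. By Proposition \ref{chain} (ii), $c_\delta$ is an accumulation point of $D$ whenever $\delta$ is a limit point of $\Gamma$. These $\delta$ form a closed unbounded subset of $\omega_1$. Thus any two closed unbounded subsets of $X$ meet. Since an uncountable subset of $X_\alpha\cong\C^n$ also has an accumulation point, (iii) follows.

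Let $g:X\to\R$ be continuous. Continuous real functions on $\omega_1$ are eventually constant, so there is $a\in\R$ with $g(c_\alpha)=a$ for all large $\alpha$. By the previous paragraph each of the closed sets $\{|g-a|\geq 1/j\}$ is bounded. This proves (iv).

To prove normality let $D$, $D'$ be disjoint closed sets. By (iii) we may assume that $D\subseteq X_\beta$, and we identify $X_\beta$ with $\C^n$ by $\varphi_\beta$. For $a\in D$ choose $r(a)>0$ such that
\[ r(a)\leq\tfrac12\,\mathrm{dist}(a,D'\cap X_\beta)\quad\text{and}\quad r(a)\leq\frac{1}{(|a|+1)\,h_0(|a|+1)}. \]
Let $U\subseteq X_\beta$ be the union of the open balls with centre $a\in D$ and radius $r(a)$. We claim that the closure of $U$ in $X$ misses $D'$. Suppose that $x=\lim y_k$ in $X$, where $a_k\in D$ and $|y_k-a_k|<r(a_k)$.

If some subsequence of the $a_k$ is bounded in $\C^n$, we may assume that $a_k\to a\in D$ and that the $y_k$ converge in $X_\beta$. Then $x\in X_\beta$ and $|x-a|\leq\frac12\mathrm{dist}(a,D'\cap X_\beta)$, so $x\notin D'$. Otherwise $|a_k|\to\infty$. Choose $\alpha>\beta$ with $x\in X_\alpha$. By Proposition \ref{chain} (iii) we have $|\varphi_\alpha|\leq Ch_0(|a_k|+1)$ on the unit ball about $a_k$, and the Schwarz lemma yields
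\[ |\varphi_\alpha(y_k)-\varphi_\alpha(a_k)|\leq 2C\,h_0(|a_k|+1)\,r(a_k)\leq\frac{2C}{|a_k|+1}\longrightarrow 0. \]
Therefore $a_k\to x$, so $x\in D$ and again $x\notin D'$. Thus $X$ is normal.

By (iii) every discrete family of non-empty subsets of $X$ is countable. In a normal space a countable discrete family of closed sets can be separated by disjoint open sets, and (v) follows.
\end{proof}

The closed long ray is also sequentially compact. With the continuum hypothesis we can obtain this property as well.

\begin{theorem}[$CH$]
\label{compact}
For every $n\geq 2$ there is a sequentially compact connected complex manifold of dimension $n$ satisfying (i) to (v) of Theorem \ref{main}.
\end{theorem}

\begin{proof}
We need the following observation from \cite{RR}: every unbounded subset of $\C^n$ contains a sequence which some automorphism maps onto $\langle je_2:j<\omega\rangle$. Indeed, after permuting the coordinates we find a sequence whose first coordinates are distinct and tend to infinity. By Weierstrass interpolation, adding entire functions of $z_1$ to $z_2,\dots,z_n$ turns the last $n-1$ coordinates of the $j$-th point into $(j,0,\dots,0)$. Adding an entire function of $z_2$ to $z_1$ then makes the first coordinate $0$.

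Now take a sequence $q_j\in\C^n$ such that $F(q_j)$ converges to a boundary point of $\Omega$. This sequence tends to infinity. So for every unbounded $Q\subseteq\C^n$ there is $G\in\Aut$ such that $G(Q)$ contains infinitely many of the points $q_j$, and then $FG(Q)$ has an accumulation point in $\C^n$.

We repeat the proof of Proposition \ref{chain} without the growth bound. That is, we replace $\A$ by $\Aut_0$, and $\Sl_\alpha$ by the space of all holomorphic maps $X_\alpha\to\C^n$ with locally uniform convergence. We also replace (\ref{succ}) by
\[ \varphi_{\alpha+1}=FG_\alpha\varphi_\alpha\quad\text{on }X_\alpha, \]
where $G_\alpha\in\Aut$ is arbitrary if $\alpha$ is a successor and $G_\alpha=\id$ otherwise. We still have $\varphi_{\alpha+1}(X_\alpha)=\Omega$. Composition with an entire map is continuous, and the convergence supplied before by Lemma \ref{slow} (ii) now comes directly from Lemma \ref{collapse} (i). The only other change is that $P(\gamma,\gamma+1)$ is witnessed by the maps $T_i^{G_{\gamma+1}}$. Hence we obtain (i) and (ii) of Proposition \ref{chain}, however the $G_\alpha$ are chosen.

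By $CH$ each $X_\alpha$ has only $\aleph_1$ countable subsets. The usual bookkeeping therefore ensures that every countably infinite subset $D$ of the union $X$ is considered at some successor $\alpha$ with $D\subseteq X_\alpha$. If $D$ has no accumulation point in $X_\alpha$, then $\varphi_\alpha(D)$ is unbounded in $\C^n$, and we choose $G_\alpha$ such that $D$ has an accumulation point in $X_{\alpha+1}$. Thus $X$ is countably compact and, being first countable, sequentially compact.

In the proof of Theorem \ref{main} the growth bound was used only to separate a closed set $D\subseteq X_\beta$ from a disjoint closed set. Such a set $D$ is now countably compact and second countable, hence compact, so the separation is automatic.
\end{proof}

\begin{corollary}
Let $n\geq 2$. It is independent of $ZFC$ whether some sequentially compact complex manifold is the union of an increasing $\omega_1$-chain of open copies of $\C^n$.
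\end{corollary}

\begin{proof}
By Theorem \ref{compact} such a manifold exists under $CH$. Assume Martin's axiom and $\neg CH$, and let $X$ be the union of a chain of open copies $X_\alpha$ $(\alpha<\omega_1)$ of $\C^n$ with charts $\varphi_\alpha$. Every compact subset of $X$ lies in one of the $\aleph_1$ sets $\varphi_\alpha^{-1}(B_m)$. By Liouville's theorem none of these contains $X_0$. So if $Q$ is a countable dense subset of $X_0$, any finitely many of the sets $Q\setminus\varphi_\alpha^{-1}(B_m)$ have infinite intersection. Martin's axiom gives an infinite subset of $Q$ which is almost contained in all of them. It meets every compact set in a finite set, so $X$ is not sequentially compact.
\end{proof}

\begin{remark}
We do not know whether $ZFC$ proves the existence of a sequentially compact, non-compact complex manifold of some other kind.
\end{remark}

\section{The characterization}

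The {\it density} of a space is the least cardinality of a dense subset. The manifolds of section 2 have density $\aleph_1$. Larger densities are realized by a complex counterpart of Pr\"ufer's surface, in which the chain of charts is replaced by the set of branches of a binary tree.

\begin{theorem}
\label{density}
Let $n\geq 2$ and let $\kappa$ be a cardinal. There is a connected complex manifold of dimension $n$ and density $\kappa$ if and only if $\aleph_0\leq\kappa\leq 2^{\aleph_0}$.
\end{theorem}

\begin{proof}
The density is clearly infinite, and the upper bound is well known (see \cite{N}). Indeed, in a first countable Hausdorff space the closure of a set of size $2^{\aleph_0}$ has size $2^{\aleph_0}$. So a connected manifold contains an $\omega_1$-chain of open sets of size $2^{\aleph_0}$, each containing the closures of the earlier ones. The union is open and sequentially closed, hence it is the whole manifold.

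Conversely, let $\aleph_0\leq\kappa\leq 2^{\aleph_0}$. It suffices to treat $n=2$, since we may multiply by $\C^{n-2}$. Let $\Delta$ be the open unit disc and put $\rho_k=1-2^{-k-1}$. For $k\geq 1$ let
\[ a_k(z)=3(z/\rho_k)^{l_k}, \]
where $l_k\geq 1$ is so large that $|a_k(z)|\leq 2^{-k}$ for $|z|\leq\rho_{k-1}$. For a set $s$ of positive integers, $g_s=\sum_{k\in s}a_k$ is holomorphic on $\Delta$. For $s\neq t$ let $k(s,t)$ be the least element of the symmetric difference of $s$ and $t$. Then
\begin{equation}
\label{apart}
|g_s(z)-g_t(z)|\geq 3-\sum_{j>k(s,t)}2^{-j}>2\qquad\text{for } |z|=\rho_{k(s,t)}.
\end{equation}

Fix a family $I$ of $\kappa$ sets of positive integers, and let $P_s=\{s\}\times\C\times\Delta$ for $s\in I$. For $s\neq t$ identify $(s,z,w)\in P_s$ with $(t,z,w')\in P_t$ if
\begin{equation}
\label{glue}
|z|<\rho_{k(s,t)}\quad\text{and}\quad w+g_s(z)=w'+g_t(z).
\end{equation}
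For distinct $s,t,v$ we have $k(s,v)\geq\min(k(s,t),k(t,v))$. So, together with equality, (\ref{glue}) defines an equivalence relation on the disjoint union of the $P_s$, and no two points of one $P_s$ are identified. The identifications are biholomorphisms between open sets. Hence the $P_s$ form a holomorphic atlas on the quotient $X$.

To see that $X$ is Hausdorff it suffices to show that (\ref{glue}) defines a closed subset of $P_s\times P_t$. A limit of identified pairs satisfies $|z|\leq\rho_{k(s,t)}$ and the equation in (\ref{glue}). Thus $|g_s(z)-g_t(z)|=|w-w'|<2$, and (\ref{apart}) excludes $|z|=\rho_{k(s,t)}$. So the limit pair is identified as well.

All the points $(s,0,0)$ are identified, so $X$ is connected. As a union of $\kappa$ separable sets, $X$ has density at most $\kappa$. On the other hand, the $\kappa$ open sets $\{s\}\times\{|z|>1\}\times\Delta$ are pairwise disjoint in $X$. Hence the density of $X$ is $\kappa$.
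\end{proof}

\begin{corollary}
Let $d\geq 1$. All connected complex manifolds of dimension $d$ are separable if and only if $d=1$.
\end{corollary}

\begin{proof}
Combine Rad\'o's theorem \cite{R} with Theorem \ref{main} or Theorem \ref{density}.
\end{proof}

\end{document}
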